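\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cF}{\mathcal F}
\newcommand{\uin}{u_{\mathrm{in}}}
\newcommand{\uout}{u_{\mathrm{out}}}
\setlist[enumerate]{label=\textup{(\roman*)}}

\begin{document}

\title{Recognizing planar metrics is NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite metric is planar if it is the restriction of the shortest-path metric of an edge-weighted planar graph. Efficient tests are known for several subclasses of planar metrics. We settle the general recognition problem by proving that it is NP-complete, even for integer metrics with polynomially bounded values. The reduction places the points on two chains of theta graphs. The choice of route between two such graphs is governed by an additive Ferrers relation on one-dimensional potentials, and we shorten only distances that lie exactly on its threshold. The corresponding paths can cross one another without creating shortcuts, while a weighted $K_{2,3}$ prevents three of them from lying on the same side of a cycle. It follows that planarity of a metric is not characterized by its subspaces of any bounded size, and that recognition is NP-complete for every fixed orientable genus.
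\end{abstract}

\noindent\textbf{Keywords:} planar metric; distance realization; NP-completeness; theta graph; Ferrers relation; Monge matrix.

\medskip
\noindent\textbf{2020 Mathematics Subject Classification:} 05C12, 05C10, 68Q17, 05C85.

\section{Introduction}

The distance realization problem, which goes back to Hakimi and Yau \cite{HY}, asks which weighted graphs have prescribed distances. A graph \emph{realizes} a metric $D$ on a finite set $T$ if it contains $T$ and its shortest-path distances agree with $D$ on $T$. The metric is \emph{planar} if some planar graph realizes it. The graph may have vertices outside $T$, and this is the source of the difficulty. Without them, $D$ has a unique minimal realization, whose planarity is easy to test. With them, shortest paths may cross at new vertices, provided that no crossing creates a shortcut.

Several subclasses of planar metrics are well understood. Tree metrics are characterized by a four-point condition \cite{Bun}, and so are the metrics realized with all points in a given order on one face \cite{HLST,CO}. Cactus metrics can be recognized in polynomial time \cite{HHMM}. Chen and Tan characterized the directed one-face case \cite{CT1}, and Le, Tierno, and Yang gave a polynomial-time construction of the corresponding graphs \cite{LTY}. Chen and Tan also found a polynomial-time test for outerplanar metrics \cite{CT2}. The size of planar realizations is studied in \cite{KNZ,LTZ}. The classical hardness results in this area concern the minimum total length of an unrestricted realization \cite{Alt,Win}. To our knowledge, neither a polynomial-time algorithm nor a hardness proof was known for the class of all planar metrics.

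We determine the complexity of this problem. Recall that a hypergraph is \emph{$2$-colourable} if its vertices can be given two colours so that no edge is monochromatic.

\begin{theorem}\label{thm:main}
It is NP-complete to decide whether a finite rational metric is planar. More precisely, let $\cF$ be a $3$-uniform hypergraph with $n$ vertices, $m\ge1$ edges, and no isolated vertex. In polynomial time one can construct an integer metric $D$ on $k=2n+7m+2$ points, with values $O(k^4)$, such that:
\begin{enumerate}
\item if $\cF$ is $2$-colourable, then $D$ is planar;
\item if $\cF$ is not $2$-colourable, then in every weighted planar graph containing the $k$ points, some distance differs from its $D$-value by at least $1/4$.
\end{enumerate}
\end{theorem}

Thus the polynomial-time results for subclasses do not extend to all planar metrics unless $\mathrm P=\mathrm{NP}$. The hardness does not depend on large numbers or on exact equalities. The construction also gives, unconditionally, non-planar metrics in which every subspace up to any prescribed size is planar.

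The main tool comes from Wang's classification of metrizable theta graphs \cite{Wang}. There, the vertices on the arms between two poles $s,t$ are labelled by potentials measuring $d(s,\cdot)-d(t,\cdot)$, and edge lengths are read off from differences of potentials. A comparison of four routes shows that the pairs joined through $s$ form a Ferrers relation, cut out by the sign of a sum of two potentials. Wang uses this to realize path systems in a given theta graph. We use it to build a metric whose realizing graph is unknown. If two points lie exactly on the Ferrers threshold, then they have shortest routes through both poles, and their distance can be lowered without changing any other distance. We call such a pair a \emph{wire}. Wires can be inserted in an arbitrary pattern, so the hypergraph need not be planar.

Each vertex and each edge of $\cF$ is represented by a small theta-like graph, and each incidence by a wire. Every planar realization contains a cycle through these graphs, and the side of the cycle on which a wire runs is its colour. If two wires of one edge of $\cF$ use the same side, one of them crosses an arm next to a pole. If all three use the same side, one of them must pass near both poles, and it is too short to do so. Two further ingredients are borrowed. Four-point inequalities force shortest paths to be disjoint, as in the approach of Chen and Tan \cite{CT1,CT2}. Monge matrices have planar realizations, as shown by Chang and Ophelders \cite{CO}.

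Section~2 gives the definitions, proves membership in NP, and constructs $D$. Section~3 develops the Ferrers and Monge properties of the construction. Section~4 proves the two directions of the reduction. Section~5 derives consequences for approximation, local characterizations, and surfaces.

\section{Preliminaries and the reduction from hypergraph colouring}

Graphs are finite and undirected, edge lengths are nonnegative, and $d_H$ is the shortest-path distance in $H$. The points of the metric under consideration are called \emph{terminals}. A terminal $y$ lies \emph{between} $v$ and $v'$ if $D(v,y)+D(y,v')=D(v,v')$. We use the following known results.

\begin{proposition}\label{prop:facts}
The following hold.
\begin{enumerate}
\item Every weighted graph with $k$ terminals has a minor with $O(k^4)$ vertices which, with suitable edge lengths, has the same terminal distances \cite{KNZ}.
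\item Deciding whether a $3$-uniform hypergraph is $2$-colourable is NP-complete \cite{Lov}.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:NP}
Recognition of planar metrics is in NP.
\end{proposition}

\begin{proof}
The certificate is a planar graph $H\supseteq T$ with $O(|T|^4)$ vertices, together with a path $P_{a,b}$ for each pair of terminals. The verifier checks that the following linear program, in edge lengths $\ell\ge0$ and numbers $\varphi_a(v)$, is feasible:
\[
 \ell(P_{a,b})=\varphi_a(b)=D(a,b),\qquad \varphi_a(a)=0,\qquad
 |\varphi_a(v)-\varphi_a(v')|\le\ell(vv'),
\]
for all distinct $a,b\in T$ and all edges $vv'$. Any solution realizes $D$. Conversely, a planar metric has such a certificate by Proposition~\ref{prop:facts}(i).
\end{proof}

Given a weighted graph $H$, perturb its lengths slightly so that shortest paths become unique and remain shortest for the original lengths. Write $P(y,y')$ for the resulting $y$--$y'$ path. Every subpath of a chosen path is again a chosen path. In particular, two chosen paths that meet do so in a single subpath.

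\begin{definition}
Two pairs of terminals $yy'$ and $vv'$ \emph{repel} if
\[
 D(y,y')+D(v,v')<\max\{D(y,v)+D(y',v'),\ D(y,v')+D(y',v)\}.
\]
\end{definition}

\begin{lemma}\label{lem:repel}
Suppose that $D$ is integral and that $|d_H-D|<1/4$ on all pairs of terminals. If $yy'$ and $vv'$ repel, then $P(y,y')$ and $P(v,v')$ are vertex-disjoint.
\end{lemma}

\begin{proof}
At a common vertex the four half-paths can be joined in either of the other two ways. Hence $d_H(y,y')+d_H(v,v')$ is at least each of the other two sums in $d_H$. For $D$ one of these inequalities fails by at least $1$, while the four errors total less than $1$.
\end{proof}

We now construct the metric. A \emph{bead} consists of two \emph{poles} $s,t$ joined by internally disjoint paths, its \emph{arms}, each of length $2R$. We regard edges as intervals when convenient. The \emph{potential} of a point $y$ in the bead is
\[
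        X(y)=\tfrac12\bigl(d(s,y)-d(t,y)\bigr)\in[-R,R].
\]
Thus $d(s,y)=R+X(y)$ and $d(t,y)=R-X(y)$, and edge lengths along an arm are differences of successive potentials. For points on different arms,
\begin{equation}\label{eq:bead}
        d(y,y')=2R-|X(y)+X(y')|.
\end{equation}
This distance is attained through $s$ if the sum of the potentials is negative, and through $t$ if it is positive.

Let $\cF$ have vertices $1,\ldots,n$ and edges $F_1,\ldots,F_m$, which we call \emph{triples}. Let $\mu_j$ be the middle element of $F_j$. Put
\[
 \Lambda=32nm,\qquad R=10\Lambda,\qquad L=1000(n+m)^2R,
\]
and, for $1\le i\le n$ and $1\le j\le m$,
\[
        p_j=4-8j,\qquad q_{ij}=8(\mu_j-i)+2.
\]
Note that $|p_j|,|q_{ij}|\le\Lambda$.

\begin{definition}\label{def:construction}
The \emph{left necklace} is a chain of beads $A_1,\ldots,A_n$, where $A_i$ has poles $s=a_{i-1}$ and $t=a_i$ and two arms. Its \emph{frame arm} has a single inner vertex $c_i$, of potential $0$. Its other arm, the \emph{ear}, has an inner vertex $z_{ij}$ of potential $p_j$ for every $j$ with $i\in F_j$.

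The \emph{right necklace} is a chain of beads $C_1,\ldots,C_m$, where $C_j$ has poles $s=b_{j-1}$ and $t=b_j$ and three arms. For each $i\in F_j$, one arm has a single inner vertex $u_{ij}$, of potential $q_{ij}$. The arm containing $w_j=u_{\mu_jj}$ is the \emph{frame arm}, and the other two are \emph{ears}.

The graph $\Gamma_0$ consists of the two necklaces and of all edges $a_ib_j$, for $0\le i\le n$ and $0\le j\le m$, with lengths
\[
        B(i,j)=L-16ij+\sum_{h=1}^{j}(16\mu_h-4).
\]
Let $d_0$ be its distance. The graph $\Gamma$ is obtained by adding, for each $i\in F_j$, a \emph{wire} $z_{ij}u_{ij}$ of length $d_0(z_{ij},u_{ij})-1$. Finally, $T=V(\Gamma)$ and $D=d_\Gamma$.
\end{definition}

There are $2n+7m+2$ terminals, all lengths are positive integers, and $|B(i,j)-L|\le\Lambda$. We write $u_j^-$ and $u_j^+$ for the inner vertices of the two ears of $C_j$, named so that
\begin{equation}\label{eq:potentials}
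        X(u_j^-)\le-6,\qquad X(w_j)=2,\qquad X(u_j^+)\ge10.
\end{equation}
These three potentials are congruent to $2$ modulo $8$, so their absolute values are distinct.

A \emph{thread} is a path through a necklace that uses one arm of each bead. It is a shortest path, and we order its points starting from $a_0$ or $b_0$. The edges $a_0b_0$ and $a_nb_m$ are the \emph{closing edges}. The \emph{frame} is the cycle of $\Gamma$ formed by the frame arms and the closing edges.

\section{Ferrers thresholds and Monge realizations}

We first compute the distances between the two necklaces. The next lemma is the analogue of the four-route comparison in \cite{Wang}. Index the poles of a bead by signs, with $-1$ for $s$ and $+1$ for $t$. For a real number $\xi$, let $\bar\xi$ be the nearest point of $[-4,4]$.

\begin{lemma}[four routes]\label{lem:four}
Let $y\in A_i$ and $u\in C_j$, and put $\xi=X(y)-p_j$ and $\eta=X(u)-q_{ij}$. The route from $y$ to $u$ through the pole $\sigma$ of $A_i$ and the pole $\tau$ of $C_j$ has length
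\begin{equation}\label{eq:routes}
        \kappa_{ij}-\sigma\xi-\tau\eta-4\sigma\tau,
\end{equation}
where $\kappa_{ij}$ depends only on $i,j$. One of these four routes is shortest in $\Gamma_0$, and
\begin{equation}\label{eq:clip}
 d_0(y,u)=\kappa_{ij}-4-(|\xi|-|\bar\xi|)-(|\eta|-|\bar\eta|)-|\bar\xi+\bar\eta|.
\end{equation}
If $\xi=0$ or $\eta=0$, then the route $(-,-)$ is shortest when $\xi+\eta\le0$, and the route $(+,+)$ is shortest when $\xi+\eta\ge0$.
\end{lemma}

\begin{proof}
The two poles have indices $i-\frac12+\frac\sigma2$ and $j-\frac12+\frac\tau2$. Substitution shows that the edge between them has length $\sigma p_j+\tau q_{ij}-4\sigma\tau$ plus a term independent of $\sigma,\tau$. Adding $R-\sigma X(y)$ and $R-\tau X(u)$ gives \eqref{eq:routes}. A path with three edges between the necklaces is too long to be shortest. Using a pole outside $A_i\cup C_j$ costs at least $2R$ and saves at most $2\Lambda$. So one of the four routes is shortest.

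If $|\xi|\ge4$, then for each $\tau$ the choice $\sigma=\operatorname{sign}\xi$ is optimal. Replacing $\xi$ by $\bar\xi$ therefore raises the minimum of \eqref{eq:routes} by $|\xi|-|\bar\xi|$. The same holds for $\eta$. When $|\xi|,|\eta|\le4$, the minimum is $\kappa_{ij}-4-|\xi+\eta|$, since $|\xi-\eta|\le8$. This proves \eqref{eq:clip}. The last assertion is read off from \eqref{eq:routes}.
\end{proof}

In the square $|\xi|,|\eta|\le4$, the pairs that prefer the route $(-,-)$ thus form the additive Ferrers relation $\xi+\eta<0$. The two ends of a wire have $\xi=\eta=0$, so they lie on its threshold.

For a matrix $M$ with rows $y<y'$ and columns $u<u'$, call
\[
        M(y,u')+M(y',u)-M(y,u)-M(y',u')
\]
the \emph{mass} of the rectangle $(y,y';u,u')$. The matrix is \emph{Monge} if all masses are nonnegative. Mass is additive under subdivision of a rectangle, so it suffices to check consecutive rows and columns.

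\begin{lemma}\label{lem:monge}
The function $d_0$ is Monge on the product of any left thread and any right thread. If $y<y'$ lie in $A_i$ and $u<u'$ lie in $C_j$, then in the notation of Lemma~\ref{lem:four} the mass is
\begin{equation}\label{eq:mass}
 |\bar\xi+\bar\eta|+|\bar\xi'+\bar\eta'|-|\bar\xi+\bar\eta'|-|\bar\xi'+\bar\eta|.
\end{equation}
\end{lemma}

\begin{proof}
In \eqref{eq:clip}, only the last term depends on both points. This gives \eqref{eq:mass}, which is nonnegative because the absolute value is convex. Every rectangle can be subdivided at the poles into rectangles of this kind.
\end{proof}

The next lemma shows that a wire shortens only the distance between its own ends.

\begin{lemma}\label{lem:D}
We have $D=d_0-1$ on the wires and $D=d_0$ on all other pairs of terminals. On each necklace, $D$ is the distance within that necklace. No third terminal lies between the ends of a wire.
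\end{lemma}

\begin{proof}
The necklaces have diameters at most $2Rn$ and $2Rm$, so a shortest path in $\Gamma$ or $\Gamma_0$ crosses between them at most once. This settles pairs on one necklace.

Let $y$ be a left terminal and $v$ a right terminal, and consider a $y$--$v$ path through a wire $zu$, where $(y,v)\ne(z,u)$. Its length is at least
\[
        d_0(y,z)+d_0(z,u)+d_0(u,v)-1.
\]
By Lemma~\ref{lem:four}, the routes $(-,-)$ and $(+,+)$ from $z$ to $u$ are both shortest in $\Gamma_0$. Between them they use both necklace edges at $z$, and both at $u$. We can therefore choose the middle route so that the concatenated $y$--$v$ walk in $\Gamma_0$ backtracks along an edge, at $z$ if $y\ne z$ and at $u$ otherwise. Removing the backtrack saves at least $2$. Hence the path through the wire is longer than $d_0(y,v)$.

Finally, the wires form a matching. So for $y\notin\{z,u\}$ we have $D(z,y)+D(y,u)=d_0(z,y)+d_0(y,u)\ge d_0(z,u)>D(z,u)$.
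\end{proof}

Call a terminal \emph{inner} if it is not a pole. Its distances to the poles of its bead differ from $R$ by at most $\Lambda$. Hence, for a left terminal $y$ and a right terminal $u$,
\begin{equation}\label{eq:estimate}
 D(y,u)\ge L-\Lambda,\qquad\text{and}\qquad
 |D(y,u)-L-2R|\le3\Lambda+1\ \text{ if both are inner}.
\end{equation}
Call the edges of the necklaces and the two closing edges \emph{structural}.

\begin{lemma}\label{lem:list}
The following hold.
\begin{enumerate}
\item Every pair of left terminals repels every pair of right terminals.
\item Any two structural edges without a common end repel.
\item A wire repels every frame edge with which it has no common end.
\item The wire ending at $w_j$ repels $b_{j-1}u_j^-$ and $u_j^+b_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $2R(n+m)<L-\Lambda$. For the other parts we use the following observation.
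\begin{itemize}
\item[$(*)$] If $y$ lies between $v$ and $y'$, but not between $v$ and $v'$, then $vv'$ and $yy'$ repel.
\end{itemize}
Indeed, $D(v,y')+D(y,v')=D(y,y')+D(v,y)+D(y,v')>D(y,y')+D(v,v')$.

(ii) Two disjoint edges of one thread repel by $(*)$, where $v',v,y,y'$ are their ends in order along the thread. Two disjoint edges on different arms of one bead have total length at most $2R+2\Lambda$. Each has an inner end. These two ends are at distance at least $2R-2\Lambda$ by \eqref{eq:bead}, and the other two are at distance at least $R-\Lambda$. Since $3R-3\Lambda>2R+2\Lambda$, the edges repel. Edges of different necklaces are covered by (i).

Next let $vv'$ be a closing edge and $yy'$ a disjoint edge in the necklace of $v$, named so that $y$ lies between $v$ and $y'$. Then
\[
        D(v,y)+D(y,v')\ge(R-\Lambda)+(L-\Lambda)>L+\Lambda\ge D(v,v'),
\]
and $(*)$ applies. The two closing edges repel because $B(0,0)+B(n,m)=B(0,m)+B(n,0)-16nm$.

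(iii) Let the wire be $zu=z_{ij}u_{ij}$. By $(*)$ and Lemma~\ref{lem:D}, it repels $yy'$ whenever $y\notin\{z,u\}$ lies between $y'$ and an end of the wire. This covers the frame edges in all beads other than $A_i$ and $C_j$, with $y$ the end nearer to the wire.

In $A_i$, the pole $a_{i-1}$ lies between $z$ and $c_i$ by \eqref{eq:bead}, since $p_j<0$. The pole $a_i$ lies between $u$ and $c_i$ by Lemma~\ref{lem:four}, since the pair $(c_i,u)$ has $\xi>0$ and $\eta=0$.

In $C_j$ there is nothing to prove if $u=w_j$. If $u=u_j^-$, then $b_{j-1}$ lies between $u$ and $w_j$ by \eqref{eq:bead} and \eqref{eq:potentials}, and $b_j$ lies between $z$ and $w_j$ by Lemma~\ref{lem:four}. If $u=u_j^+$, the two poles exchange roles.

For the closing edge $a_0b_0$, Lemma~\ref{lem:monge} gives
\[
        d_0(a_0,b_0)+d_0(z,u)\le d_0(a_0,u)+d_0(z,b_0).
\]
In $D$ this inequality is strict, by Lemma~\ref{lem:D}. The same argument applies to $a_nb_m$.

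(iv) By \eqref{eq:bead} and \eqref{eq:potentials}, the pole $b_{j-1}$ lies between $w_j$ and $u_j^-$, and $b_j$ lies between $w_j$ and $u_j^+$. Apply $(*)$.
\end{proof}

The last tool is a version of the theorem of Chang and Ophelders \cite{CO}. We include a proof because we also need control of the distances within each side.

\begin{lemma}\label{lem:disc}
Let $M$ be an integer Monge matrix with $\alpha$ rows and $\beta$ columns, where $\alpha+\beta\le h$. Suppose that all entries are within $V\ge1$ of an even integer $L\ge8h^2V$, where $h$ and $V$ are integers. Then there is a graph with positive integer lengths, drawn in a disc, with boundary vertices $y_\alpha,\ldots,y_1,v_1,\ldots,v_\beta$ in this cyclic order, such that $d(y_i,v_j)=M(i,j)$. Any two of the $y_i$, and any two of the $v_j$, are at distance at least $L/2$.
\end{lemma}

\begin{proof}
Put $K=2hV$ and take the $\alpha\times\beta$ grid. Give the edges $(i,j)(i+1,j)$ length $K$, and give $(i,j)(i,j+1)$ length $K+M(i,j+1)-M(i,j)$. Attach $y_i$ to $(i,1)$ by an edge of length $M(i,1)-L/2-K(i-1)$. Attach $v_j$ to $(1,j)$ by an edge of length $L/2-K(j-1)$. These pendant edges have length at least $L/4$, which gives the last assertion.

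All grid edges have lengths in $[K-2V,K+2V]$. A monotone path from $(i,1)$ to $(1,j)$ has $\ell=i+j-2$ edges, and every other path has at least $\ell+2$. Since $(\ell+2)(K-2V)\ge\ell(K+2V)$, some monotone path is shortest. By the Monge property, the length of $(i,j)(i,j+1)$ is non-increasing in $i$. So it is optimal to follow row $i$ and then column $j$. With the two pendant edges, this path has length $M(i,j)$.
\end{proof}

\section{Planar and non-planar cases and proof of the main theorem}

We first turn a colouring into a planar graph. Improper colourings are allowed, for use in Section~5.

\begin{proposition}\label{prop:yes}
For every map $\chi:\{1,\ldots,n\}\to\{0,1\}$ there is a planar graph $H$ with positive integer lengths such that $d_H=D$ on all pairs of terminals, except possibly the wires of monochromatic triples.
\end{proposition}

\begin{proof}
Draw the two necklaces along opposite generators of a cylinder. This leaves two strips between them, which we call sides $0$ and $1$. Draw $A_i$ so that its ear faces side $\chi(i)$. The arms of a monochromatic triple are drawn in any order.

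In every other triple $F_j$, two elements have a common colour $\gamma$, and the third has colour $1-\gamma$. Name the corresponding terminals of $C_j$ as $\uin,\uout$ and $u'$, so that $|X(\uin)|<|X(\uout)|$. Draw the arm of $\uout$ facing side $\gamma$, the arm of $u'$ facing side $1-\gamma$, and the arm of $\uin$ between them. Let $s,t$ be the poles of $C_j$. We describe and check the case $X(\uout)<0$. The other case is its mirror image, obtained by exchanging $s$ with $t$ and reversing the order on both necklaces. In the present case
\begin{equation}\label{eq:inout}
        X(\uout)\le X(\uin)-1,\qquad X(\uout)+X(\uin)\le-1.
\end{equation}
Subdivide the arm of $\uout$ by a new vertex $e$ at distance $1$ from $t$. Join $\uin$ to $e$ by an edge of length $D(\uin,t)-1$, as in Figure~\ref{fig:bead}. Let $z$ be the left end of the wire at $\uin$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.6pt}]
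 \node[v,label=left:$s$] (s) at (0,0) {};
 \node[v,label=right:$t$] (t) at (8,0) {};
 \node[v,label=below:$\uin$] (i) at (4.2,0) {};
 \node[v,label=above left:$\uout$] (o) at (3,1.2) {};
 \node[circle,draw,inner sep=1.6pt,label=above right:$e$] (e) at (6.9,0.8) {};
 \node[v,label=below right:$u'$] (r) at (5,-1.2) {};
 \draw (s)--(i)--(t) (s)--(o)--(e)--(t) (s)--(r)--(t);
 \draw[very thick] (i)--(e);
 \draw[dashed] (s)--(0,2) (o)--(3,2) (e)--(6.9,2) (t)--(8,2);
 \draw[dashed] (s)--(0,-2) (r)--(5,-2) (t)--(8,-2);
 \node at (5,1.8) {side $\gamma$};
 \node at (2.5,-1.7) {side $1-\gamma$};
\end{tikzpicture}
\caption{The bead of a triple that is not monochromatic. Dashed edges lead into the two discs. The wire at $\uin$ leaves through $e$.}
\label{fig:bead}
\end{figure}

\medskip
\noindent\emph{The two matrices.}
For each side we define a matrix $M$. Its rows are the left poles and the terminals on the left ears facing this side. Its columns are the right poles and, for each non-monochromatic triple, the inner vertices of the arm facing this side. These include $e$ when it lies on that arm. The rows lie on one thread and the columns on another, and they are ordered accordingly. Start with $M=d_0$, where $e$ is regarded as a point of its arm, so that $d_0(y,e)=d_0(y,t)+1$. Then subtract $1$ from
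\begin{enumerate}[label=\textup{(\alph*)}]
\item every entry whose row and column are the ends of a wire;
\item for each column $e$, the entries $(y,e)$ with $y\le z$.
\end{enumerate}
No entry is lowered twice, and $M=D$ whenever the column is a terminal.

We claim that $M$ is Monge. Consider rectangles with consecutive rows and columns. Each loses mass at most $2$. By Lemma~\ref{lem:monge}, it is enough to show that any rectangle losing mass had mass at least $2$ for $d_0$.

A change of type (a) takes mass from two rectangles, both having the wire as a corner. Consecutive potentials on a left ear differ by at least $8$, and the neighbouring columns are poles or vertices $e$. So $(\bar\xi,\bar\xi';\bar\eta,\bar\eta')$ is $(-4,0;0,4)$ or $(0,4;-4,0)$, and \eqref{eq:mass} equals $8$.

A change of type (b) takes mass only from the rectangle formed by $z$, the next row, and the columns $\uout,e$. Since $X(\uout)$ and $X(\uin)$ differ by at least $8$, its parameters are $(0,4;-4,4)$. Again \eqref{eq:mass} equals $8$. This proves the claim.

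Apply Lemma~\ref{lem:disc} with $h=6(n+m)$ and $V=3R$. Place the resulting disc in the corresponding strip, and identify its boundary vertices with the rows and columns. The two discs, the two necklaces, and the edges $\uin e$ form a planar graph $H$.

\medskip
\noindent\emph{Upper bounds.}
The graph $H$ contains the necklaces, and the discs realize every edge $a_ib_j$. They also realize the wires at $\uout$ and $u'$. The wire at $\uin$ is realized through $e$, since
\[
        M(z,e)+D(\uin,t)-1=d_0(z,t)+D(t,\uin)-1=D(z,\uin)
\]
by Lemmas~\ref{lem:four} and \ref{lem:D}. All other distances of $D$ are attained in $\Gamma_0$. Hence $d_H\le D$ on the required pairs.

\medskip
\noindent\emph{Lower bounds.}
A shortest path of $H$ never leaves a necklace and returns to it, since this costs at least $L/2$. By the triangle inequality, it suffices to consider shortest paths between terminals that have no terminal in their interior. If such a path avoids the vertices $e$, then it is a necklace edge or a single passage through a disc, and its length is at least the $D$-distance of its ends.

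Suppose that the path joins two of the neighbours $t,\uin,\uout$ of a vertex $e$ through $e$. The paths ending at $t$ have the correct length. The path $\uin e\,\uout$ has length $2R-X(\uin)-X(\uout)-2$, which is at least $D(\uin,\uout)$ by \eqref{eq:bead} and \eqref{eq:inout}.

It remains to consider a path from a row $y$ through a disc to $e$, and then to a neighbour of $e$. For the neighbour $t$, the length is at least $d_0(y,t)+1$. For $u\in\{\uin,\uout\}$, the length is $d_0(y,t)+D(t,u)$ if $y>z$, which is at least $D(y,u)$. If $y\le z$, it is smaller by $1$. Put $\Delta(y)=d_0(y,t)-d_0(y,s)$. In $\Gamma_0$, the route from $y$ to $u$ through $t$ exceeds the route through $s$ by $\Delta(y)-2X(u)$. The function $\Delta$ is non-increasing along the rows by Lemma~\ref{lem:monge}, and $\Delta(z)=2X(\uin)$ by Lemma~\ref{lem:four}. Also $\Delta(y)\ge\Delta(z)+8$ for $y<z$, by \eqref{eq:mass} with parameters $(-4,0;-4,4)$. Together with \eqref{eq:inout}, this shows that the excess is at least $1$ for $y\le z$, except when $(y,u)=(z,\uin)$. That pair is a wire, and its length was computed above. Thus $d_H\ge D$.
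\end{proof}

For the converse we use one consequence of the Jordan curve theorem. If two paths have their interiors on the same side of a cycle, and their four ends alternate on the cycle, then the paths meet.

\begin{proposition}\label{prop:no}
If a planar graph $H$ satisfies $|d_H-D|<1/4$ on all pairs of terminals, then $\cF$ is $2$-colourable.
\end{proposition}

\begin{proof}
Embed $H$ in the sphere and choose the paths $P(y,y')$ as in Section~2. By Lemma~\ref{lem:repel}, the pairs listed in Lemma~\ref{lem:list} have disjoint paths. A \emph{frame path} is the chosen path of a frame edge.

\medskip
\noindent\emph{The colouring.}
The two frame paths at a frame terminal $y$ meet in a subpath $S_y$, from $y$ to some vertex $\hat y$. Non-consecutive frame paths are disjoint. Hence $S_y$ meets only the two frame paths at $y$, and different paths $S_y$ are disjoint. It follows that the segments of the frame paths between consecutive vertices $\hat y$ form a cycle $Z$, and that $S_y$ meets $Z$ only in $\hat y$.

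Each terminal $z_{ij}$ lies on no frame path, by Lemma~\ref{lem:list}(i) and (iii). For fixed $i$, consecutive terminals $z_{ij}$ are joined by paths that avoid $Z$, by Lemma~\ref{lem:list}(ii). So they all lie in the same component of the complement of $Z$. This component is the colour of $i$.

Suppose that a triple $F_j$ is monochromatic, with component $O$. Write $s,t$ for the poles of $C_j$, and put $i=\mu_j$, $w=w_j$, $z=z_{ij}$, and $W=P(z,w)$. Note that $1<i<n$.

\medskip
\noindent\emph{The path $W$ meets both ears.}
Let $u\in\{u_j^-,u_j^+\}$. The path of the wire at $u$ avoids $Z$, so $u\in O$. Put
\[
        K_s=P(u,s)\cup S_s,\qquad K_t=P(u,t)\cup S_t.
\]
By Lemma~\ref{lem:list}(ii), $K_s$ meets only the two frame paths at $s$, and $K_t$ meets only the two at $t$. Follow $K_s$ from $u$ to its first vertex $s'$ on $Z$, and define $t'$ in the same way. Then $s'$ lies on a segment of $Z$ at $\hat s$, and $t'$ lies on a segment at $\hat t$. The vertices $s',\hat w,t'$ are distinct. The graph $K_s\cup K_t$ contains an $s'$--$t'$ path $J$ with interior in $O$. Let $I$ be the open arc of $Z$ between $s'$ and $t'$ that contains $\hat w$. Its closure lies in the four frame paths at $s$ or $t$.

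Let $Q$ be the union of $S_{a_i}$ and the chosen paths of the ear edges from $z$ to $a_i$. It is connected and meets $Z$. Since $S_{a_i}\subseteq P(c_i,a_i)$ and $1<i<n$, Lemma~\ref{lem:list}(i) and (ii) show that $Q$ avoids all paths between right terminals, and also the paths of the closing edges. In particular $Q$ avoids $J$ and the closure of $I$. So $Q$ contains a path from $z$, through $O$, to a vertex of $Z$ outside the closure of $I$.

Now follow $W$ from $z$, continuing along $S_w$ if necessary, to the first vertex $v$ on $Z$. By Lemma~\ref{lem:list}(iii), $v$ lies on $P(s,w)$ or $P(w,t)$. If $v\in I$, then the two paths from $z$ together contain a path through $O$ whose ends alternate with $s',t'$. This path meets $J$. Both $Q$ and $S_w$ avoid $J$, so $W$ meets $J$. If $v\notin I$, then $v\in W$, and by symmetry we may assume that $v\in P(s,w)$. Then $s'$ lies on the subpath of $P(s,w)$ from $v$ to $w$. This subpath is $P(v,w)$ and is contained in $W$. So $W$ meets $J$ in this case too.

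Each of $S_s,S_t$ is contained in a frame path that does not end at $w$, so $W$ avoids them. Hence $W$ meets $P(s,u)\cup P(u,t)$.

\medskip
\noindent\emph{The length contradiction.}
Write $u^\pm=u_j^\pm$. By Lemma~\ref{lem:list}(iv), $W$ avoids $P(s,u^-)$ and $P(u^+,t)$. It therefore meets $P(u^-,t)$ in a vertex $x$ and $P(s,u^+)$ in a vertex $x'$. Suppose that $W$ visits $w,x,x',z$ in this order, possibly with coincidences. The pieces of these three paths can be reassembled into the walks
\[
        w\to x\to u^-,\qquad t\to x\to x'\to s,\qquad u^+\to x'\to z.
\]
The six errors total less than $2$, so
\[
 D(w,u^-)+D(s,t)+D(u^+,z)\le D(w,z)+D(u^-,t)+D(s,u^+)+2.
\]
By \eqref{eq:bead} and \eqref{eq:estimate}, the left side is at least $L+6R-5\Lambda-1$, and the right side is at most $L+4R+5\Lambda+3$. This is impossible because $R=10\Lambda$. If $x'$ precedes $x$ on $W$, exchange $(u^-,t,x)$ with $(u^+,s,x')$; the estimates are unchanged. Thus no triple is monochromatic.
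\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The metric of Definition~\ref{def:construction} is computable in polynomial time. Its values are at most $2L=O(k^4)$. Part (i) is Proposition~\ref{prop:yes} for a proper colouring, and part (ii) is Proposition~\ref{prop:no}. NP-hardness follows from Proposition~\ref{prop:facts}(ii), and membership in NP is Proposition~\ref{prop:NP}.
\end{proof}

\section{Concluding remarks}

The \emph{planar distortion} of $D$ is the infimum of all $\lambda$ for which some planar graph $H$ satisfies $D\le d_H\le\lambda D$ on the terminals.

\begin{corollary}[approximation]
For every fixed $\delta>0$, it is NP-hard to distinguish planar $k$-point metrics from those of planar distortion greater than $1+k^{-\delta}$.
\end{corollary}

\begin{proof}
In the negative case of Theorem~\ref{thm:main}, the distortion is at least $1+1/(8L)$. Attach new terminals to $a_0$ by edges of length $1$ until the number $k$ of terminals satisfies $k^\delta>8L$. This takes polynomial time, preserves planarity, and cannot decrease the distortion.
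\end{proof}

Chen and Tan showed that outerplanar metrics are not characterized by a condition on boundedly many points \cite{CT2}. Our construction gives the same conclusion for planar metrics, without any complexity assumption.

\begin{corollary}[no local characterization]
For every $\ell$ there is a non-planar finite metric all of whose subspaces with at most $\ell$ points are planar.
\end{corollary}

\begin{proof}
By a theorem of Erd\H os and Hajnal \cite{EH}, there is a $3$-uniform hypergraph that is not $2$-colourable and has no cycle of length at most $\ell$. Its metric is non-planar by Proposition~\ref{prop:no}. A set of at most $\ell$ terminals contains wires of at most $\ell$ triples. These triples contain no cycle, so they can be properly $2$-coloured. Extend the colouring arbitrarily and apply Proposition~\ref{prop:yes}.
\end{proof}

\begin{corollary}[surfaces]
For every fixed $g\ge0$, it is NP-complete to decide whether a finite rational metric is realized by a graph of orientable genus at most $g$.
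\end{corollary}

\begin{proof}
The proof of Proposition~\ref{prop:NP} applies without change. In the unit-length metric of $K_{3,3}$, any two disjoint edges repel. In any drawing of $K_{3,3}$ in the plane, two disjoint edges must meet, by the Hanani--Tutte theorem \cite{Tut}. So this metric is non-planar, although it is realized on the torus.

Given a metric $D$, join it to $g$ copies of this metric by bridges longer than twice the diameter of every piece. If $D$ is planar, the resulting metric has a realization of genus at most $g$. Conversely, take any such realization, and for each piece form the union of shortest paths between its terminals. These $g+1$ subgraphs realize their pieces, and they are pairwise disjoint because the bridges are long. Genus is additive over components \cite{BHKY}, and $g$ of the subgraphs are non-planar. Hence the subgraph realizing $D$ is planar.
\end{proof}

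The gap in our reduction tends to zero, because the wires are shortened by $1$ while their lengths grow with the hypergraph. We do not know whether planar distortion is NP-hard to approximate within a fixed factor greater than $1$.

\begin{thebibliography}{99}

\bibitem{Alt} I. Alth\"ofer, On optimal realizations of finite metric spaces by graphs, \emph{Discrete Comput. Geom.} 3 (1988), 103--122.

\bibitem{BHKY} J. Battle, F. Harary, Y. Kodama, and J. W. T. Youngs, Additivity of the genus of a graph, \emph{Bull. Amer. Math. Soc.} 68 (1962), 565--568.

\bibitem{Bun} P. Buneman, A note on the metric properties of trees, \emph{J. Combin. Theory Ser. B} 17 (1974), 48--50.

\bibitem{CO} H.-C. Chang and T. Ophelders, Planar emulators for Monge matrices, in \emph{Proc. 32nd Canadian Conference on Computational Geometry}, 2020.

\bibitem{CT1} Y. Chen and Z. Tan, Paths and intersections: characterization of quasi-metrics in directed Okamura--Seymour instances, in \emph{Proc. ACM--SIAM Symposium on Discrete Algorithms}, 2025.

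\bibitem{CT2} Y. Chen and Z. Tan, Paths and intersections: recognizing outerplanar metrics, preprint.

\bibitem{EH} P. Erd\H os and A. Hajnal, On chromatic number of graphs and set-systems, \emph{Acta Math. Acad. Sci. Hungar.} 17 (1966), 61--99.

\bibitem{HY} S. L. Hakimi and S. S. Yau, Distance matrix of a graph and its realizability, \emph{Quart. Appl. Math.} 22 (1965), 305--317.

\bibitem{HHMM} M. Hayamizu, K. T. Huber, V. Moulton, and Y. Murakami, Recognizing and realizing cactus metrics, \emph{Inform. Process. Lett.} 157 (2020), 105916.

\bibitem{HLST} C. A. J. Hurkens, L. Lov\'asz, A. Schrijver, and \'E. Tardos, How to tidy up your set-system?, in \emph{Combinatorics (Eger, 1987)}, North-Holland, 1988, 309--314.

\bibitem{KNZ} R. Krauthgamer, H. L. Nguyen, and T. Zondiner, Preserving terminal distances using minors, \emph{SIAM J. Discrete Math.} 28 (2014), 127--141.

\bibitem{LTY} H. Le, H. Tierno, and S. Yang, Planar embedding of Okamura--Seymour quasimetrics in polynomial time with an application to distributed SSSP, arXiv:2606.31192, 2026.

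\bibitem{LTZ} G. Z. Li, Z. Tan, and T. Zhang, Paths and intersections: exact emulators for planar graphs, arXiv:2507.09620, 2025.

\bibitem{Lov} L. Lov\'asz, Coverings and colorings of hypergraphs, in \emph{Proc. 4th Southeastern Conference on Combinatorics, Graph Theory, and Computing}, 1973, 3--12.

\bibitem{Tut} W. T. Tutte, Toward a theory of crossing numbers, \emph{J. Combin. Theory} 8 (1970), 45--53.

\bibitem{Wang} G. Wang, A complete classification of metrizable and strictly metrizable theta graphs, arXiv:2606.16357, 2026.

\bibitem{Win} P. Winkler, The complexity of metric realization, \emph{SIAM J. Discrete Math.} 1 (1988), 552--559.

\end{thebibliography}

\end{document}
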